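\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wind}{wind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}

\begin{document}

\title{Cantor or band spectrum for magnetic lattice graphs with arbitrary vertex couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger operator on a rectangular graph lattice in a periodic
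magnetic field with an irrational flux. The edge lengths, the edge potentials and the
self-adjoint coupling at the vertices are arbitrary. We show that the spectrum is either
a Cantor set, up to a discrete set of eigenvalues, or a locally finite union of bands.
The two cases are distinguished by an explicit algebraic condition which does not involve
the flux. In particular, the spectrum is of Cantor type for every irrational flux if the
Fermi curve of the lattice without field is irreducible at a single energy.
\end{abstract}

\section*{Introduction}

The spectrum of a charged particle on a planar lattice in a magnetic field is governed by
the number $\theta$ of flux quanta through one cell. For rational $\theta$ the Hamiltonian
is periodic with respect to a larger cell, and its spectrum consists of bands. For
irrational $\theta$ one expects a Cantor set, as the Hofstadter butterfly~\cite{Hof}
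suggests. For the Harper operator this is the Ten Martini theorem of Avila and
Jitomirskaya~\cite{AJ}, which followed the work of Puig~\cite{Puig}. All gaps of this
operator are now known to be open~\cite{AYZ,BF}; see \cite{Han,BFL} for related models.
Ge, Jitomirskaya and You have extended the Cantor property, at all irrational frequencies,
to large classes of one-dimensional Schr\"odinger operators with analytic
potentials~\cite{GJY1,GJY2,GJY3}.

For quantum graphs, Br\"uning, Geyler and Pankrashkin~\cite{BGP} treated the square lattice
with identical edges and a two-parameter family of $\delta$-type couplings. They showed
that, apart from the Dirichlet eigenvalues, its spectrum is the preimage of the spectrum of
a Harper operator under an entire function, and hence is of Cantor type. The later results
for the hexagonal lattice~\cite{BHJ} and for chains~\cite{EV} also rest on a reduction to
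one fixed difference operator.

A vertex of degree four, however, admits a sixteen-parameter family of self-adjoint
couplings~\cite{KS}. Some of the other couplings were studied for rational flux by
Baradaran, Exner and Lipovsk\'y~\cite{BEL} and by Exner and Peka\v r~\cite{EP}; the latter
found a butterfly different from Hofstadter's. For a general coupling the above reduction
is not available. The transfer matrices are not of Schr\"odinger form, they can be singular,
and their parameters move with the energy. Moreover, for some couplings the spectrum does
contain intervals at irrational flux.

Here we decide between Cantor and band spectrum for all couplings, all edge lengths, all
$L^2$ potentials on the edges and all irrational $\theta$ (theorem~\ref{main}). There are
two kinds of exceptional lattices: those whose dispersion relation involves at most one
direction, and those whose transfer matrices have an eigenvector independent of the
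quasimomentum. Their spectrum has a band structure. For every other lattice the spectrum is
the union of a Cantor set and a discrete set of eigenvalues. By a Cantor set we mean a
non-empty closed nowhere dense set without isolated points, possibly unbounded.

The proof starts along known lines. An interval in the spectrum yields, by Kotani
theory~\cite{Kot,AK}, an analytic conjugacy to rotations~\cite{AJ}. One then applies
Puig's duality argument~\cite{Puig} at resonant energies, solving the cohomological equation
only approximately, as in~\cite{GJY1,GJY2}. In our setting this argument gives no
contradiction, because the dual equation can break into independent pieces at places which
depend on the energy. The new part of the proof is a counting argument which finds
resonances free of such breaks, and a Hardy space argument which extracts from them a
rational invariant direction of the transfer matrices.

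\section{Magnetic Schr\"odinger operator on the rectangular metric graph}

The vertices of the lattice are the points $(ml_r,nl_u)$, $m,n\in\ZZ$, where $l_r,l_u>0$.
Each horizontal edge is a copy of $[0,l_r]$, oriented to the right, with a real potential
$V_r\in L^2[0,l_r]$. Each vertical edge is a copy of $[0,l_u]$, oriented upwards, with a
real potential $V_u\in L^2[0,l_u]$. The magnetic field is continuous and periodic, with the
flux $2\pi\theta$ per cell. On an edge $e$ the Hamiltonian $H$ acts as
$(-i\,d/dt-\mathcal A_e)^2+V_{r/u}$, where $\mathcal A_e$ is the tangential component of the
vector potential.

At a vertex let $\Psi\in\CC^4$ be the vector of the boundary values on the left, right,
lower and upper edge, and let $\Psi'$ be the vector of the magnetic derivatives directed
into these edges. The general self-adjoint coupling is~\cite{KS}
\[
(U-1)\Psi+i(U+1)\Psi'=0,\qquad U\in\mathrm U(4).
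\]
We use the same $U$ at all vertices. Then $H$ is self-adjoint and semibounded below,
see~\cite[Section 1.4]{BK}. Choose $\alpha\in\RR$ such that $-1$ is not an eigenvalue of
$e^{2i\alpha}U$. Then the coupling can be written with a Hermitian matrix $\Theta$ as
\begin{equation}\label{coupling}
\Psi'_\alpha-\Theta\Psi_\alpha=0,\qquad
\Psi_\alpha=\cos\alpha\,\Psi+\sin\alpha\,\Psi',\quad
\Psi'_\alpha=\cos\alpha\,\Psi'-\sin\alpha\,\Psi.
\end{equation}

Throughout, $\theta$ is irrational, $q=e^{2\pi i\theta}$, and $\TT$ is the unit circle with
the normalized measure. We write $f^*(z)=\overline{f(\bar z)}$ and denote positive constants
by $K$.

\section{Gauge transformations and transfer matrices}

Cut all edges at their midpoints. The lattice falls into stars, one for each vertex, and on
each star the vector potential can be gauged away. Let $a,a',b,b'\in\CC^2$ be the Cauchy
data $(f,df/dt)$ at the left, right, lower and upper end of a star. With a suitable gauge
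and orientation of the field, the stars are glued by
\begin{equation}\label{glue}
a'_{m,n}=a_{m+1,n},\qquad b'_{m,n}=q^m\,b_{m,n+1}.
\end{equation}
Multiplying the functions on the star $(m,n)$ by $q^{mn}$ moves the phase to the first
relation, where it becomes $q^{-n}$. Hence the two directions may be interchanged at the
cost of replacing $\theta$ by $-\theta$.

Let $t_{r/u}(z)=t_{r/u}^+t_{r/u}^-$ be the transfer matrix of $-f''+V_{r/u}f=zf$ along an
edge, where $t^-$ and $t^+$ refer to its first and second half. For a solution $f$ on a
star, \eqref{coupling} takes the form
\begin{equation}\label{star}
X_1a+X_2a'+Y_1b+Y_2b'=0,
\end{equation}
where $X_1=X_1^0t_r^+$, $X_2=X_2^0(t_r^-)^{-1}$, $Y_1=Y_1^0t_u^+$, $Y_2=Y_2^0(t_u^-)^{-1}$
with constant $4\times2$ matrices $X_j^0,Y_j^0$. The current $\JJ(a)=\Im(a_1\bar a_2)$ is a
Hermitian form of signature $(1,1)$. Integration by parts gives
\begin{equation}\label{current}
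\JJ(a')-\JJ(a)=\Im z\,\|f\|^2\qquad\text{if } b'=yb,\quad y\in\TT.
\end{equation}

For $y\ne0$ consider the skew form $\omega(v,w)=y^{-1}\det(v,w,Y_1+yY_2)$ on $\CC^4$. Define
numbers $c(z,y)$, $c^\sharp(z,y)$ and a $2\times2$ matrix $P(z,y)$ by requiring, for all
$a,g\in\CC^2$,
\begin{gather*}
\omega(X_2a,X_2g)=c\det(a,g),\qquad \omega(X_1a,X_1g)=c^\sharp\det(a,g),\\
\omega(X_1a,X_2g)=-\det(Pa,g).
\end{gather*}
Clearly, $P=P_{-1}y^{-1}+P_0+P_1y$ with entire $P_j(z)$. Interchanging the two directions we
obtain $\hat c(z,x)$ and $\hat P(z,x)$. Put also
\[
D(z;x,y)=(xy)^{-1}\det(X_1+xX_2,\,Y_1+yY_2).
\]
The equation $D=0$ defines the Fermi curve of the lattice without field.

\begin{prop}\label{alg}
\begin{enumerate}
\item[(A)] One has $\det P=cc^\sharp$ and $D=cx-\tr P+c^\sharp x^{-1}$. Equation \eqref{star}
with $b'=yb$ implies
\begin{equation}\label{transfer}
ca'=Pa,\qquad c^\sharp a=(\adj P)\,a'.
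\end{equation}
If $c\ne0$, it has exactly one solution $(a',b)$ for each $a$.
\item[(B)] For real $z$ and $y\in\TT$ the matrix $P$ is real and $c^\sharp=\bar c$.
\item[(C)] There are constants $A,C$ and entire functions $B_r,B_u$ with
\begin{gather*}
c=Ay+B_u+Cy^{-1},\qquad c^\sharp=\bar Cy+B_u^*+\bar Ay^{-1},\\
\hat c=Ax+B_r+\bar Cx^{-1},\qquad \tr P_1=-B_r,\qquad \det P_1=A\bar C.
\end{gather*}
One has $|B_{r/u}(z)|\le K(1+|z|)\exp(l_{r/u}\Re\sqrt{-z})$. If $B_r$ or $B_u$ is constant,
then this constant is zero.
\end{enumerate}
\end{prop}

\begin{proof}
(A) The first identity is the Pl\"ucker relation $\omega\wedge\omega=0$, and the second one
follows by expanding the determinant. If \eqref{star} holds with $b'=yb$, then
$\omega(X_1a+X_2a',w)=0$ for all $w$. Taking $w=X_2g$ and $w=X_1g$ gives \eqref{transfer}.
The last claim holds because $yc=\det(X_2,Y_1+yY_2)$.

(B) Let $x,y\in\TT$, $a'=xa$, $b'=yb$, and let $t^\pm_{r/u}$ be any matrices from
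$\mathrm{SL}(2,\RR)$. The map $(a,b)\mapsto\Psi_\alpha$ has the determinant $xy\tau$ with
real $\tau$, and generically $\tau\ne0$. In that case $\Psi'_\alpha=\Theta'\Psi_\alpha$,
where $\Theta'$ is Hermitian by the conservation of current. Thus
$D=\tau\det(\Theta'-\Theta)$ is real, and by continuity it is always real. Hence
$c^\sharp=\bar c$ and $\tr P\in\RR$. Replacing $t_r^+$ by $t_r^+g$ replaces $P$ by $Pg$. So
$\tr(Pg)$ is real for all $g\in\mathrm{SL}(2,\RR)$, and $P$ is real.

(C) We have $xyD=\det(X_1^0t_r+xX_2^0,\,Y_1^0t_u+yY_2^0)$ and $\det t_{r/u}=1$. Therefore
the coefficients of $xy$ and $x/y$ in $D$ are constant, and those of $x$ and $y$ are fixed
linear combinations of the entries of $t_u$ and $t_r$, respectively. Together with (A), (B)
and the standard bounds for $t=t_{r/u}$ this gives the formulas and the estimate. For
$z=k^2\to+\infty$ one has $t_{11},t_{22}=\cos kl+O(1/k)$, $t_{12}=O(1/k)$ and
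$t_{21}=-k\sin kl+O(1)$. So a constant combination involves only $t_{12}$ and
$t_{11}-t_{22}$, and it tends to zero.
\end{proof}

\begin{prop}\label{roots}
Let $c\not\equiv0$ and $\nu\in\TT$. Assume that for uncountably many $z$ there is $y\ne0$
with $c(z,y)=c^\sharp(z,\nu y)=0$. Then $|A|=|C|\ne0$ and $\nu^2=1$.
\end{prop}

\begin{proof}
The two equations form a linear system for $y$ and $y^{-1}$ with the determinant
$|A|^2\nu^{-1}-|C|^2\nu$. If it is non-zero, then $y$ and $y^{-1}$ are fixed linear
combinations of $B_u$ and $B_u^*$. These combinations are entire functions of order less
than one with product $1$, so they are constant. Then $B_u$ is constant, hence zero, and
$y=0$, which is absurd. Thus $|A|^2=\nu^2|C|^2$. Finally, $A=C=0$ would force $c\equiv0$.
\end{proof}

\begin{defin}\label{deg}
The lattice is \emph{degenerate} if one of the following holds:
\begin{enumerate}
\item[(i)] at most one of $A$, $C$, $B_r$, $B_u$ is not identically zero;
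\item[(ii)] the matrices $P_{-1}(z),P_0(z),P_1(z)$ have a common eigenvector for every $z$,
or the same is true for $\hat P$.
\end{enumerate}
\end{defin}

The flux does not enter this definition. Having a common eigenvector is a Zariski closed
condition, so in (ii) it is enough to have one for uncountably many $z$. For a
non-degenerate lattice neither $c$ nor $\hat c$ vanishes identically.

\section{Analytic cocycles}

We recall the facts about cocycles that we need. Let $P$ be an analytic $2\times2$ matrix
function on $\TT$, possibly singular. Put $P^{(n)}(y)=P(q^{n-1}y)\cdots P(qy)P(y)$, use the
same notation for scalar functions, and set
\[
L(P)=\lim_{n\to\infty}\frac1n\int_\TT\log\|P^{(n)}\|,\qquad m(f)=\int_\TT\log|f|.
\]
Then $2L(P)\ge m(\det P)$. The Lyapunov exponent $L$ is upper semicontinuous in $P$ and
subharmonic in holomorphic parameters. The exponent $L_\varepsilon$ of
$y\mapsto P(e^\varepsilon y)$ is convex in $\varepsilon$.

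One calls $P$ \emph{dominated} if there is a continuous splitting
$\CC^2=W^u(y)\oplus W^s(y)$ into lines such that $P(y)W^u(y)=W^u(qy)$,
$P(y)W^s(y)\subset W^s(qy)$, and
$\|P^{(n)}|_{W^s}\|\le K\delta^n\|P^{(n)}|_{W^u}\|$ with some $\delta<1$. The lines are then
analytic. If $u(y)$ spans $W^u(y)$ and $P(y)u(y)=e(y)u(qy)$, then
$L_\varepsilon=m(e)+\varepsilon\wind e$ for small $\varepsilon$, where $\wind$ is the
winding number.

\begin{prop}[Avila, Jitomirskaya, Sadel \cite{AJS}]\label{ajs}
Let $2L(P)>m(\det P)$. Then $L_\varepsilon$ is piecewise affine near $0$, and $P$ is
dominated if and only if $L_\varepsilon$ is affine near $0$.
\end{prop}

The next statement is a version of an argument used for the almost Mathieu and extended
Harper operators in~\cite{Av,JM}. By $r(\cdot)$ we denote the spectral radius.

\begin{prop}\label{dom}
Let $P=P_{-1}y^{-1}+P_0+P_1y$ be real on $\TT$. Then $P$ is dominated if and only if
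$L(P)>\max\{\frac12m(\det P),\log r(P_1)\}$. In this case $\wind e=0$.
\end{prop}

\begin{proof}
The function $L_\varepsilon$ is even. The matrix $y^{-1}P(y)$ is holomorphic at infinity, so
subharmonicity and upper semicontinuity show that $L_\varepsilon-\varepsilon\ge\log r(P_1)$,
with equality in the limit $\varepsilon\to+\infty$. In particular, all slopes of
$L_\varepsilon$ are at most $1$.

If $P$ is dominated, then $2L(P)>m(\det P)$ and $L_\varepsilon$ is constant near $0$. Hence
$\wind e=0$ and $L(P)>\log r(P_1)$. Conversely, assume the inequality. By
proposition~\ref{ajs}, $P(e^\varepsilon\cdot)$ is dominated for small $\varepsilon>0$, so the
right derivative of $L_\varepsilon$ at $0$ is an integer. If it were $1$, convexity would
give $L_\varepsilon=L(P)+\varepsilon$ for all $\varepsilon>0$, and $L(P)=\log r(P_1)$. So it
is $0$, and $P$ is dominated.
\end{proof}

\section{Reduction to a discrete problem on the line}

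By \eqref{glue}, the Fourier transform in $n$ turns $H$ into a direct integral of operators
$H(y)$, $y\in\TT$, on a chain of stars. The solutions of $H(y)f=zf$ correspond to the
sequences $(a_m,b_m)$ annihilated by the operator
\[
\DD(z,y):\ (a_m,b_m)\mapsto X_1a_m+X_2a_{m+1}+(Y_1+q^myY_2)b_m .
\]
To solve $(H(y)-z)f=g$, one first solves it on each edge with zero data at the midpoint. This
leaves a defect in \eqref{coupling}, and every $\ell^2$ defect occurs for some $g$. Hence
$z\notin\spec H$ if and only if $\DD(z,y)$ is invertible in $\ell^2(\ZZ;\CC^4)$ for all
$y\in\TT$. We write $L(z)=L(P(z,\cdot))$. The following is an analogue of the theorem of
Marx~\cite{Marx} on singular Jacobi matrices.

\begin{prop}\label{crit}
\begin{enumerate}
\item[(A)] Outside $\spec H$ the cocycle $P(z,\cdot)$ is dominated, $W^{u/s}$ are analytic
in $(z,y)$, $\wind e=0$, and $L$ is harmonic with $L\ge m(c)$. For $\Im z>0$ the form $\JJ$
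is positive on $W^u$ and negative on $W^s$.
\item[(B)] A real $E$ lies in $\spec H$ if and only if $L(E)\le\max\{m(c),\log r(P_1)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(A) The inverse of the band matrix $\DD$ is analytic in $(z,y)$, and its entries decay
exponentially, uniformly in $y$. Applying it to $X_1\xi$ placed at $m=0$, we see that for
each $\xi\in\CC^2$ there is a unique pair of $\ell^2$ solutions on the right and the left
half-chain whose data $a_0$ differ by $\xi$. Hence $\CC^2=W^s(y)\oplus W^u(y)$ analytically,
where $W^s$ and $W^u$ consist of the data $a_0$ of the right and the left solutions. By
\eqref{current}, $\JJ$ is semidefinite on each summand, with the stated signs for
$\Im z>0$. So both summands are lines.

The first relation in \eqref{transfer} shows that $P(y)$ maps $W^s(y)$ into $W^s(qy)$. The
second one shows that $\adj P(y)$ maps $W^u(qy)$ into $W^u(y)$, which means that $P(y)$ maps
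$W^u(y)$ into $W^u(qy)$. As $P^{(n)}a_0=c^{(n)}a_n$ for any solution, the exponential decay
gives
\[
\|P^{(n)}|_{W^s}\|\le K\delta^n|c^{(n)}|,\qquad |c^{(n)}|\le K\delta^n\|P^{(n)}|_{W^u}\|.
\]
Suppose that $P(y)$ vanishes on $W^u(y)$. Then these bounds for $n=1$ and \eqref{transfer}
give $P(y)=0$ and $c(y)=c^\sharp(y)=0$. So either $Y_1+yY_2$ has a kernel, or the ranges of
$X_1$, $X_2$, $Y_1+yY_2$ do not span $\CC^4$. Both contradict the invertibility of $\DD$.
Thus $P$ is dominated, and $L=m(e)\ge m(c)$ is harmonic. The resolvent set is connected and
contains real points, because $H$ is semibounded. So $\wind e=0$ by proposition~\ref{dom}.

(B) By (A) and proposition~\ref{dom} it remains to show that $P(E,\cdot)$ is not dominated
for $E\in\spec H$. Take a Weyl sequence, cut it off to long windows, shift the largest entry
to the origin and pass to a limit. This standard procedure gives a non-zero bounded solution
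of $\DD(E,y)(a,b)=0$ for some $y\in\TT$.

Assume that $P$ is dominated. In a frame of determinant one adapted to the splitting,
$P=\diag(e,e_s)$ with $ee_s=|c|^2$. Hence $|c^{(n)}/e^{(n)}|\to0$ uniformly. If
$(\alpha_m,\beta_m)$ are the coordinates of $a_m$, then \eqref{transfer} gives
$e\alpha_m=c\alpha_{m+1}$ and $e\beta_{m+1}=\bar c\beta_m$, with $e$ and $c$ taken at $q^my$.
Iterating these relations we get $a_m=0$ for all $m$. Since $P$ never vanishes, the matrices
$Y_1+q^myY_2$ are injective, and $b_m=0$ as well. This is a contradiction.
\end{proof}

\begin{corol}\label{zero}
If $E\in\spec H$ and $m(c)\ge m(\hat c)$ at $z=E$, then $L(E)=m(c)$.
\end{corol}

\begin{proof}
The eigenvalues of $P_1$ solve $\lambda^2+B_r\lambda+A\bar C=0$. So Jensen's formula gives
$\log r(P_1)\le m(\hat c)$, and we apply proposition~\ref{crit}(B).
\end{proof}

\begin{prop}\label{est}
Let $z=E+i\eta$, $\eta>0$, and let $u\in W^u$, $s\in W^s$ be normalized by $|\JJ|=1$. For
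$z$ in a bounded set,
\begin{equation}\label{kot}
\begin{aligned}
2\big(L-m(c)\big)&\ge\int_\TT\log\big(1+\eta|u|^2/K\big),\\
2\big(L-m(c^\sharp)\big)&\ge\int_\TT\log\big(1+\eta|s|^2/K\big).
\end{aligned}
\end{equation}
For $z=i\eta$ with large $\eta$,
\begin{equation}\label{growth}
L-\max\{m(c),m(c^\sharp)\}\ge l_r\sqrt{\eta/2}-K.
\end{equation}
\end{prop}

\begin{proof}
We treat $c$; for $c^\sharp$ one runs the chain backwards. For the solution on a star with
$a=u(y)$ we have $a'=(e/c)\,u(qy)$, so $2(L-m(c))=\int\log\JJ(a')$. Now \eqref{kot} follows
from \eqref{current} and $\|f\|^2\ge|a|^2/K$.

Let $z=i\eta$ and $w=\sqrt{-z}=e^{-i\pi/4}\sqrt\eta$. On a half-edge of length $l=l_r/2$ the
solution with the initial data $a$ is
\[
f(t)=a_1\cosh wt+a_2w^{-1}\sinh wt+O\big(|w|^{-1}e^{t\Re w}(|a_1|+|a_2/w|)\big).
\]
If $\JJ(a)\ge0$, then $|a_1+a_2/w|\ge(|a_1|+|a_2/w|)/K$. Hence the current at the end of the
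half-edge is at least $\eta\int_0^l|f|^2\ge e^{2l\Re w}\JJ(a)/K$. The passage through the
vertex does not decrease the current. Using both horizontal half-edges we get
\eqref{growth}.
\end{proof}

\section{Spectral analysis}

Until the end of proposition~\ref{const} we assume that the lattice is non-degenerate and
that $\spec H$ contains an open interval $I$. Our aim is a contradiction. We shrink $I$
several times without changing the notation. By corollary~\ref{zero}, after interchanging
the directions if necessary, we may assume that $L(E)=m(c)$ on $I$.

\begin{prop}\label{rot}
After shrinking $I$ the following holds for $E\in I$.
\begin{enumerate}
\item[(A)] The function $c(E,\cdot)$ has no zeros on $\TT$.
\item[(B)] There is a vector $u(E,y)$, real analytic on $I\times\TT$, with $\JJ(u)=1$ and
$P(y)u(y)=e(y)u(qy)$, where $|e|=|c|$ and $\wind e=0$.
\item[(C)] The function $F(E)=\int_\TT\log e=m(c)+i\rho(E)$ extends holomorphically to the
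upper half-plane with $\Re F=L$, and $\rho'\ne0$ on $I$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be the disc with the diameter $I$. We may assume that in $\Omega$ the leading
coefficient of $c$ does not vanish, that the zeros $y\ne0$ of $c$ are holomorphic in $z$, and
that for $z\in I$ each of them lies either always or never on $\TT$. By Jensen's formula
there is a harmonic $\ell$ with $m(c)\ge\ell$ in $\Omega$ and $m(c)=\ell$ on $I$. Since $L$
is subharmonic and equals $\ell$ on $I$, the two-constants theorem gives $L\le\ell+K\eta$ on
a smaller upper half-disc. As $m(c^\sharp(z,\cdot))=m(c(\bar z,\cdot))$, the left-hand sides
in \eqref{kot} are $O(\eta)$.

The coordinate $\zeta=(a_1-ia_2)/(a_1+ia_2)$ identifies the $\JJ$-positive lines with the
unit disc, and $|a|^2\asymp(1-|\zeta|^2)^{-1}$ if $\JJ(a)=1$. Let $\zeta(z,y)$ be the
coordinate of $W^u(z,y)$ for $\Im z>0$, and of $\overline{W^s(\bar z,y)}$ for $\Im z<0$. This
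function is bounded and holomorphic in $z$. Its boundary values $\zeta^\pm(E,y)$ from above
and below exist almost everywhere and are invariant under $P(E,\cdot)$. By \eqref{kot} and
Fatou's lemma, $(1-|\zeta^\pm(E,\cdot)|^2)^{-1}$ is integrable for almost all $E\in I$.

(A) The matrix $P/|c|\in\mathrm{SL}(2,\RR)$ maps $\zeta^+(y)$ to $\zeta^+(qy)$. So its norm
is at most $K(1-|\zeta^+(y)|^2)^{-1/2}(1-|\zeta^+(qy)|^2)^{-1/2}$, which is integrable. Thus
for almost all $E$ the function $P/c$ has no poles on $\TT$. Suppose that a zero of $c$ lies
on $\TT$. It is also a zero of $c^\sharp$, so $|A|=|C|\ne0$ by proposition~\ref{roots}, and
the other zero lies on $\TT$ too. Then $P/c$ has no poles on the Riemann sphere and does not
depend on $y$. This makes the lattice degenerate. So (A) holds, and we may assume
$\det P\ne0$ on $\Omega\times\TT$.

(B) We show that $\zeta^+=\zeta^-$, using the idea of value distribution from~\cite{BP}.
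Suppose that they differ on a set of positive measure. Let $n\to\infty$ so that $q^n\to1$.
Along a subsequence, $\zeta^\pm(E,q^ny)\to\zeta^\pm(E,y)$ almost everywhere. An automorphism
of the disc which almost fixes two distinct points is close to the identity. Hence there are
$y$ and a set $I'\subset I$ of positive measure on which $|\zeta^-(E,y)|<1$ and the M\"obius
action of $P^{(n)}(E,y)$ tends to the identity.

Fix a real vector $\xi\ne0$, and let $1/h_n(z)$ be the coordinate of
$P^{(n)}(z,y)^{-1}\xi$. In the upper half-disc $|h_n|\le1$ by \eqref{current}, and
$h_n(z)\to\overline{\zeta(\bar z,y)}$ by domination. So $h_n\to\overline{\zeta^-}$ weakly on
$I$. But on $I'$ the $h_n$ tend to a unimodular constant. This contradiction shows that
$\zeta^+=\zeta^-$ almost everywhere.

Consequently, the Fourier coefficients $\zeta_j(z)$ of $\zeta(z,\cdot)$ are holomorphic in
$\Omega$ and bounded by $1$. They decay exponentially in $|j|$ on a small disc in the upper
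half-plane, and hence, by the two-constants theorem, on compact subsets of $\Omega$. Thus
$\zeta$ is analytic near $\Omega\times\TT$, and $|\zeta|<1$ there by the maximum principle.
Let $v(z,y)$ be the vector with the coordinate $\zeta$ and $v_1+iv_2=1$. Then
$P(y)v(y)=e_0(y)v(qy)$ with an analytic $e_0\ne0$, and $\wind e_0=0$ by
proposition~\ref{crit}(A). For real $z$ we put $u=v/\sqrt{\JJ(v)}$. Taking determinants gives
$|e|^2=\det P=|c|^2$.

(C) The function $F=\int\log e_0$ is holomorphic in $\Omega$. For $\Im z>0$ its real part is
$L$, which is harmonic in the whole upper half-plane. The function
$F-\frac12\int\log\det P$ equals $i\rho$ on $I$ and has a positive real part above $I$ by
\eqref{kot}. So $\rho$ is not constant, and we shrink $I$.
\end{proof}

Let $\sigma_1,\sigma_2$ be the zeros of $\det P(E,\cdot)$ in $0<|y|<1$. Missing zeros are
replaced by $0$, and we take $\sigma_2\ne0$ whenever possible. With $\gamma=e^{m(c)}$ put
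\[
\tilde c=\gamma(1-\bar\sigma_1y)(1-\sigma_2/y),\qquad
\tilde c^\sharp=\gamma(1-\sigma_1/y)(1-\bar\sigma_2y).
\]
Then $\det P=\tilde c\tilde c^\sharp$, and $\log\tilde c$ is single-valued on $\TT$ with the
mean $\log\gamma$. Using subscripts for Fourier coefficients, we introduce
\[
d(\kappa)=\tilde c_{-1}\kappa-\tr P_{-1}+\tilde c^\sharp_{-1}\kappa^{-1}
=B_r^*-\gamma(\sigma_2\kappa+\sigma_1\kappa^{-1}).
\]
This function plays the role of the hopping amplitude in the dual equation. If it vanished
identically for uncountably many $E$, we would have case (i) of definition~\ref{deg}. So
after shrinking $I$ the zeros of $d$ on $\TT$ are given by at most two real analytic
functions $\kappa_j(E)$.

\begin{prop}\label{slope}
If $\kappa_j=\mathrm{const}\cdot e^{is\rho}$ on $I$ with $s\in\RR$, then $|s|\le1$.
\end{prop}

\begin{proof}
As $d$ has a zero, $\sigma_2\ne0$. The equation $d(\kappa_j)=0$ shows that
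$\lambda=-\gamma\sigma_2\kappa_j$ is an eigenvalue of $P_{-1}$. Hence
$\gamma\kappa_j=-\lambda/\sigma_2$ and $\gamma/\kappa_j=-\bar\lambda/\bar\sigma_2$. Let $Z$ be
the first of these functions if $s>0$, and the second one otherwise. In both cases
$Z=-\lambda_0y_0^{\pm1}$, where $\lambda_0$ is an eigenvalue of $P_1$ or $P_{-1}$, and $y_0$
is a zero of $\det P$. Furthermore, $\pm\gamma^2$ is the leading coefficient of $\det P$ times
the product of some of its zeros. On $I$ we have
\[
|s|F=(|s|-1)\log\gamma+\log Z+\mathrm{const}.
\]
Continue this identity to $z=i\eta$ along a path in the upper half-plane which avoids the
discrete set of zeros, poles and branch points. The above descriptions of $\gamma$ and $Z$
persist. Put $\mu=\max\{m(c),m(c^\sharp)\}$. Then $\log|\gamma|\le\mu$ by Jensen's formula,
and $\log|\lambda_0|\le l_r\sqrt{\eta/2}+O(\log\eta)$ by proposition~\ref{alg}(C).

If $AC\ne0$, then $|y_0|^{\pm1}\le Ke^\mu$. Otherwise exactly one of $A,C$ vanishes,
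$B_u\not\equiv0$, and $|y_0|^{\pm1}\le Ke^\mu/\min\{1,|B_uB_u^*|\}$. The even function
$w\mapsto(B_uB_u^*)(iw^2)$ is of exponential type, so it cannot decay exponentially on the
real line. Thus in both cases $\log|y_0|^{\pm1}\le\mu+o(\sqrt\eta)$ along a sequence
$\eta\to\infty$. If $|s|>1$, taking real parts gives
$|s|(L-\mu)\le l_r\sqrt{\eta/2}+o(\sqrt\eta)$ along this sequence, which contradicts
\eqref{growth}.
\end{proof}

Put $\Gamma=\theta\ZZ+\ZZ$, and call $k$ the \emph{height} of $k\theta+p$. Below $Q$ runs
through the denominators of the convergents of $\theta$. Recall that
$\operatorname{dist}(j\theta,\ZZ)\ge1/(2Q)$ for $0<|j|<Q$.

\begin{prop}\label{count}
Consider at most two smooth real functions $f_j$ on an interval. Assume that each of them
either has a non-vanishing second derivative or is affine with a slope $\beta_j\in(0,1)$.
Call $g\in\Gamma$ of height $k$ \emph{covered} if some $f_j(g)$ is an element of $\Gamma$ with
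a height between $0$ and $k$. Then every subinterval contains infinitely many uncovered
points of positive height, and infinitely many of negative height.
\end{prop}

\begin{proof}
By symmetry we consider positive heights. Suppose that in a compact subinterval of length
$\tau$ all but finitely many such points are covered. By equidistribution it contains
$\tau Q+o(Q)$ points of $\Gamma$ with heights in $[0,Q)$, and the sum of these heights is
$\tau Q^2/2+o(Q^2)$.

Let $f_j''\ne0$, and let $f_j$ cover $N\ge2$ of these points. We use Jarn\'\i k's
argument~\cite{Jar}. The differences $(\Delta g,\Delta f_j)$ between neighbouring covered
points are distinct by strict convexity or concavity, and at least half of them have size
$O(1/N)$. Only $O(1+Q/N)$ elements of $\Gamma$ with heights in $(-Q,Q)$ have this size. Hence
$N=O((1+Q/N)^2)$, and $N=o(Q)$.

So all but $o(Q)$ of the points split into two disjoint sets, of sizes $N_1$ and $N_2$, each
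covered by one affine function or empty. By equidistribution, $N=O(Q)$ distinct elements of
$\Gamma$ with non-negative heights in a fixed interval of length $\tau'$ have the total height
at least $N^2/(2\tau')-o(Q^2)$. Apply this to the numbers $f_j(g)$ and to the numbers
$g-f_j(g)$, whose heights add up to the height of $g$. We obtain
\[
\frac{\tau Q^2}2+o(Q^2)\ge\sum_j\frac{N_j^2}{2\tau}\Big(\frac1{\beta_j}+\frac1{1-\beta_j}\Big)
\ge\frac{(N_1+N_2)^2}\tau=\tau Q^2+o(Q^2),
\]
which is impossible.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{rational}
After shrinking $I$, the ratio $u_1(E,y)/u_2(E,y)$ is a rational function of $y$ for every
$E\in I$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of energies.} Use $g=-\rho/\pi$ as a coordinate on $I$, and put
$\kappa=e^{i\rho}$. If $g\in\Gamma$ has height $k$, then $\kappa^2q^k=1$, and we call $E$ a
\emph{resonance} of height $k$. Call $n\in\ZZ$ a \emph{break} if $d(\kappa q^n)=0$. Write
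$\kappa_j=e^{2\pi i\xi_j}$ and $f_j=\xi_j+g/2$. Then $n$ is a break if and only if
$f_j(g)\in n\theta+\ZZ$ for some $j$.

We may assume that each $f_j$ is affine or has $f_j''\ne0$ on $I$. If $f_j$ is affine with the
slope $\beta$, then proposition~\ref{slope} applies with $s=1-2\beta$, so $\beta\in[0,1]$. If
$\beta=0$, then $f_j$ can give a break only at one fixed $n$. If $\beta=1$, the same is true
for $n-k$. To the remaining $f_j$ we apply proposition~\ref{count}. Thus there is $M\ge1$ such
that every $E_*\in I$ is a limit of resonances with $k\to+\infty$, and also of resonances with
$k\to-\infty$, which have no breaks in
\begin{equation}\label{free}
\min\{0,k\}+M\le n\le\max\{0,k\}-M.
\end{equation}
In steps 2--4 we fix one such resonance.

\emph{Step 2: almost solutions.} The matrix $T=P/\tilde c$ preserves $\JJ$ on $\TT$. We study
the equation
\begin{equation}\label{bloch}
T(y)\psi(y)=\kappa\,\psi(qy).
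\end{equation}
Let $G=(u,\bar u)$. Then $T(y)G(y)=G(qy)\diag(e^{i\varphi^+},e^{i\varphi^-})$ with real
analytic functions $\varphi^\pm$ on $\TT$ whose means are $\pm\rho$. Put
\[
\chi^\pm=\sum_{0<|n|<Q}\frac{\varphi^\pm_n\,y^n}{q^n-1},\qquad
\Phi=G\diag\big(e^{i\chi^+},\,y^ke^{i\chi^-}\big),
\]
and let $Q\to\infty$. We call a quantity \emph{negligible} if it is $O(e^{-\varepsilon Q})$
for some $\varepsilon>0$; for functions we mean the $L^2$ norm. Let
$\|\psi\|_\delta=\sum|\psi_n|e^{\delta|n|}$ with a small fixed $\delta>0$. As
$|q^n-1|\ge1/Q$ in the above sum and $\varphi_n^\pm$ decay exponentially, we have
$\|\chi^\pm\|_\delta=o(Q)$. Hence $\|\Phi^{\pm1}\|_\delta\le e^{o(Q)}$. On $\TT$ the functions
$\chi^\pm$ are real, so $\Phi^{\pm1}$ are bounded there. Since $\kappa^2q^k=1$, the difference
$T\Phi-\kappa\Phi(q\,\cdot)$ is uniformly negligible.

We call $\psi$ an \emph{almost solution} if $\|\psi\|_\delta\le e^{o(Q)}$ and \eqref{bloch}
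holds with a negligible error. For such $\psi$ put $w=\Phi^{-1}\psi$. Then $w(q\,\cdot)-w$ is
negligible, and so are the $w_n$ with $0<|n|<Q$. The tail $|n|\ge Q$ is negligible because
$\|w\|_\delta\le e^{o(Q)}$. Therefore every almost solution equals $\Phi w_0$, $w_0\in\CC^2$,
up to an error which is negligible in $H^1(\TT)$.

\emph{Step 3: splitting a solution.} Let $\Pi=\Pi_{\ge N}$ be the projection in
$L^2(\TT;\CC^2)$ on the Fourier modes $n\ge N$. Put $R=\Pi T-T\Pi$. We claim that $R$ has rank
at most $3$. Indeed,
\[
\tilde c\,R\psi=\tilde c\,\Pi T\psi-P\,\Pi\psi=P(1-\Pi)\psi-\tilde c\,(1-\Pi)T\psi
\]
contains only the modes $N-1$ and $N$, so it equals $y^{N-1}(r_0+r_1y)$ with
$r_0,r_1\in\CC^2$. Multiply the middle expression by $y^{1-N}$ and evaluate it at
$y=\sigma_2$, where $y\tilde c$ vanishes. This shows that $r_0+r_1\sigma_2$ lies in the range
of the singular matrix $(yP)(\sigma_2)$, and the claim follows.

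Let $[\psi,\phi]$ be the Hermitian form on $L^2$ with $[\psi,\psi]=\int\JJ(\psi)$. The
operator $\Pi$ is symmetric for it, and $T$ preserves it. Hence
\[
\mathfrak b(\psi,\phi):=[\Pi T\psi,\Pi T\phi]-[\Pi\psi,\Pi\phi]=[R\psi,T\phi].
\]
So the Hermitian form $\mathfrak b$ has the same kernel as $R$, and it induces a
non-degenerate form on the range of $R$. In dimension at most $3$ such a form vanishes on no
plane. By compactness its norm on planes is bounded from below.

On the other hand, $\mathfrak b$ is negligible on the span of the columns of $\Phi$, because
the map $\psi\mapsto\kappa\psi(q\,\cdot)$ commutes with $\Pi$ and preserves
$[\cdot,\cdot]$. Therefore there is a unit vector $v$, depending on $Q$, such that $R\Phi v$
is negligible. For $\psi=\Phi v$ both $\Pi_{\ge N}\psi$ and $\Pi_{<N}\psi$ are then almost
solutions.

\emph{Step 4: removing the middle modes.} An almost solution $\phi$ satisfies
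\[
\kappa\tilde c\,\phi(q\,\cdot)=P\phi,\qquad
\kappa(\adj P)\,\phi(q\,\cdot)=\tilde c^\sharp\phi
\]
up to negligible errors. Suppose that $\phi$ has only modes $\ge n$. Compare the coefficients
of $y^{n-1}$ in both equations and use $\adj P=\tr P-P$. This shows that
$d(\kappa q^n)\phi_n$ is negligible. So if $n$ is not a break, the mode $n$ can be dropped.

Take for $N$ the left end of \eqref{free} and drop all modes in \eqref{free} one after
another. Up to a negligible error, $\psi=\psi^-+\psi^+$, where $\psi^\mp$ are almost solutions
whose modes lie below and above \eqref{free}, respectively. At least one of them has a norm
between $1/K$ and $K$, where $K$ is independent of the resonance as long as it stays near
$E_*$. By step 2 it equals $\Phi(\alpha,\beta)^{\mathsf T}$ with
$|\alpha|^2+|\beta|^2\asymp1$, up to a negligible error. We fix $Q$ so large that this error,
and its contribution to \eqref{mean} below, are less than $1/|k|$.

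\emph{Step 5: passage to the limit.} Now all constants are uniform for $E$ near $E_*$. Put
$h=(GG^*)^{-1}$ and $\partial=y\,d/dy$. The derivatives of $\chi^\pm$ have zero mean. So for
$\phi=\Phi(\alpha,\beta)^{\mathsf T}$ with bounded $\alpha,\beta$,
\begin{equation}\label{mean}
\langle\phi,h\phi\rangle=|\alpha|^2+|\beta|^2,\qquad
\Re\langle\phi,h\,\partial\phi\rangle=k|\beta|^2+O(1).
\end{equation}
If a function $\phi$ has only non-negative modes, then
\begin{equation}\label{gard}
\Re\langle\phi,h\,\partial\phi\rangle\ge K^{-1}\sum_n|n|\,|\phi_n|^2-K\|\phi\|^2 .
\end{equation}
Indeed, the left-hand side is $\sum_{i,j}\frac{i+j}2\langle\phi_i,h_{i-j}\phi_j\rangle$. Since
$0\le\frac{i+j}2-\sqrt{ij}\le\frac12|i-j|$, it differs from
$\langle\partial^{1/2}\phi,h\,\partial^{1/2}\phi\rangle$ by $O(\|\phi\|^2)$. For non-positive
modes, \eqref{gard} holds with $-\partial$ in place of $\partial$.

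Let $k\to+\infty$. If the function chosen in step 4 is $\psi^-$, apply \eqref{gard} to
$y^{-M}\psi^-$. With \eqref{mean} this gives
\[
k|\beta|^2+\|\psi^-\|^2_{H^{1/2}}\le K.
\]
So a subsequence converges in $L^2$ to a non-zero function which is parallel to
$u(E_*,\cdot)$ and has only modes below $M$. If the chosen function is $\psi^+$, apply
\eqref{gard} to $y^{M-k}\psi^+$. This gives
\[
k|\alpha|^2+\|y^{-k}\psi^+\|^2_{H^{1/2}}\le K,
\]
and the complex conjugates of $y^{-k}\psi^+$ have a limit with the same properties.

By the uniqueness theorem for Hardy functions, applied in a thin annulus, $u_1/u_2$ at $E_*$
extends meromorphically to $1\le|y|\le\infty$. The same argument with $k\to-\infty$ gives a
non-zero function parallel to $u(E_*,\cdot)$ with only modes above $-M$. So $u_1/u_2$ also
extends meromorphically to $|y|\le1$, and it is rational.
\end{proof}

\begin{prop}\label{const}
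The spectrum of a non-degenerate lattice contains no interval.
\end{prop}

\begin{proof}
By proposition~\ref{rational}, for $E\in I$ the invariant line is spanned by a polynomial
vector $p(y)$ with coprime components. Let $N$ be its degree. We have
$P(y)p(y)=e(y)p(qy)$ with a new multiplier of the form $e=e_{-1}y^{-1}+e_0+e_1y$. Put
$p^\sharp(y)=y^N\overline{p(1/\bar y)}$ and $e^\sharp(y)=\overline{e(1/\bar y)}$. As $P$ is
real, $P(y)p^\sharp(y)=q^{-N}e^\sharp(y)p^\sharp(qy)$. The polynomial $w=\det(p,p^\sharp)$ is
non-zero because the line is not real, and
\begin{equation}\label{wr}
\det P(y)\,w(y)=q^{-N}e(y)e^\sharp(y)\,w(qy).
\end{equation}
All zeros $y\ne0$ of $e$ and $e^\sharp$ are zeros of $\det P$.

Suppose that $w$ has a non-zero root, and take a maximal string
$y_0,qy_0,\dots,q^{n-1}y_0$ of its roots. By \eqref{wr}, both $q^{-1}y_0$ and $q^{n-1}y_0$ are
zeros of $cc^\sharp$. If one is a zero of $c$ and the other of $c^\sharp$,
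proposition~\ref{roots} allows this for only countably many $E$, as $q^{2n}\ne1$. If both are
zeros of $c$, or both of $c^\sharp$, then $AC\ne0$ and $B_u^2=AC(1+q^n)^2q^{-n}\ne0$. This too
happens for only countably many $E$, since $B_u$ is not a non-zero constant.

Hence for uncountably many $E$ the degree $N$ is the same and $w$ is a monomial. The symmetry
$y^{2N}\overline{w(1/\bar y)}=-w(y)$ shows that $w=\mathrm{const}\cdot y^N$, and \eqref{wr}
gives $\det P=ee^\sharp$. If $N=0$, we are in case (ii) of definition~\ref{deg}.

Let $N\ge1$. The vector $p(0)$ is an eigenvector of $P_{-1}$ with the eigenvalue $e_{-1}$. The
identity $\det(p(qy),P(y)\xi)=e^\sharp(y)\det(p(y),\xi)$ shows that the other eigenvalue is
$e^\sharp_{-1}$. Since $w(0)=0$, the vectors $p(0)$ and $p^\sharp(0)$ are parallel, and so
$e^\sharp_{-1}=q^Ne_{-1}$. Therefore
\[
B_r^*=-(1+q^N)e_{-1},\qquad \bar AC=q^Ne_{-1}^2 .
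\]
It follows that $B_r$ is constant, hence zero, and $e_{-1}=e^\sharp_{-1}=0$. Then
$\det P=|e_0|^2$ does not depend on $y$, so $c$ is a monomial in $y$ for uncountably many $E$.
This is case (i) of definition~\ref{deg}. In both cases the lattice is degenerate, contrary to
our assumption.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\theta$ be irrational, and let the lengths $l_r,l_u$, the potentials $V_r,V_u$ and the
coupling $U\in\mathrm U(4)$ be arbitrary.
\begin{enumerate}
\item[(A)] If the lattice is non-degenerate, then $\spec H=\Sigma_0\cup\Sigma$, where $\Sigma$
is a Cantor set and the set $\Sigma_0$ of eigenvalues is discrete. The set $\Sigma_0$ is empty
unless $A=C=0$, and then it consists of common zeros of $B_r$ and $B_u$.
\item[(B)] If the lattice is degenerate, then $\spec H$ is a locally finite union of closed
intervals and points. It contains an interval if at least one of $A,C,B_r,B_u$ is not
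identically zero.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with two observations, each of which also holds for $\hat c$.

First, $E$ is not an eigenvalue of $H$ if $c(E,\cdot)\not\equiv0$. Indeed, for almost all $y$
a solution on the chain is determined by $a_0$, so the eigenprojection of $H(y)$ has rank at
most $2$. Its trace over the $m$th star, averaged in $y$, does not depend on $m$. Hence this
trace is zero.

Second, $\spec H$ is not discrete if $c\not\equiv0$. Otherwise, by proposition~\ref{crit}(A),
$L-m(c)$ would be non-negative and superharmonic outside a discrete subset of $\CC$. Such a
function is constant, which contradicts \eqref{growth}.

(A) The first observation gives the claims about $\Sigma_0$. Let $\Sigma$ be the set of the
non-isolated points of $\spec H$. It is closed, non-empty by the second observation, and
nowhere dense by proposition~\ref{const}. The isolated points of $\spec H$ belong to the
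discrete set $\Sigma_0$, so $\Sigma$ has no isolated points.

(B) Interchanging the directions if necessary, we may assume that (ii) holds for $P$, or that
(i) holds with $B_r\equiv0$. Let $E$ be real. If the $P_j$ have a common eigenvector, then $P$
is triangular in a constant basis, and $L(E)$ is the larger of the values of $m$ on its two
diagonal entries.

In case (i) the matrix $P_1$ is nilpotent and $\det P$ does not depend on $y$. If $P_1=0$,
then $P$ is constant. Otherwise let $v$ span the kernel of $P_1$. The coefficient of $y$ in
$\det P$ vanishes, which means that $v$ is an eigenvector of $P_0$. If $\bar v$ is parallel to
$v$, it is a common eigenvector. If not, then in the basis $v,\bar v$
\[
P=\begin{pmatrix}p&by\\ \bar b/y&\bar p\end{pmatrix}
=\begin{pmatrix}qy&0\\0&1\end{pmatrix}
\begin{pmatrix}p/q&b/q\\ \bar b&\bar p\end{pmatrix}
\begin{pmatrix}y&0\\0&1\end{pmatrix}^{-1},
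\]
and $e^{L(E)}$ is the spectral radius of the constant matrix in the middle.

By Jensen's formula and the Tarski--Seidenberg theorem, in all cases the inequality in
proposition~\ref{crit}(B) is a semialgebraic condition on the real and imaginary parts of the
coefficients of $P$ and $c$. These are real analytic in $E$. Hence $\spec H$ is a locally
finite union of intervals and points. The last claim follows from the second observation.
\end{proof}

The following corollary gives convenient tests for non-degeneracy.

\begin{corol}\label{tests}
The conclusion (A) of theorem~\ref{main} holds for every irrational $\theta$ in each of the
following cases.
\begin{enumerate}
\item[(A)] The Laurent polynomial $D(E;\cdot,\cdot)$ is non-constant and irreducible for one
real $E$.
\item[(B)] $A=C=0$, and neither $B_r$ nor $B_u$ vanishes identically.
\item[(C)] The edges are fixed, and $U$ lies outside a certain proper real algebraic subset of
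$\mathrm U(4)$.
\end{enumerate}
\end{corol}

\begin{proof}
(A) Suppose that the lattice is degenerate. In case (i), and whenever $c$ or $\hat c$ vanishes
identically at $E$, we have $D=\alpha w+\beta+\bar\alpha/w$ for a monomial $w$. This is
constant or reducible. Otherwise we may assume that $P$ is triangular with the diagonal
entries $e,e'$. Then $cxD=(cx-e)(cx-e')$, and $D$ is reducible by Gauss's lemma.

(B) Suppose that $P$ is triangular for all $z$, and let $E$ be real with $B_rB_u\ne0$. The
product $ee'=|B_u|^2$ does not depend on $y$, while $e+e'$ contains both $y$ and $y^{-1}$. So
$\{e,e'\}=\{-B_ry,-\bar B_r/y\}$ and $L(E)=\log r(P_1)$. By proposition~\ref{crit}(B) this
gives $\spec H=\RR$, but $H$ is semibounded. The same applies to $\hat P$.

(C) Up to a common factor, $c$, $\hat c$, $P$ and $\hat P$ are polynomial in $U$. So the
degenerate couplings form a real algebraic set. It does not contain the Kirchhoff coupling, by
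the first example below.
\end{proof}

\begin{exm}
Note that $c(z,y)=0$ exactly when the star carries a non-zero solution with $a=0$ and $b'=yb$.
For the $\delta$-type couplings of~\cite{BGP} this means that $z$ is a Dirichlet eigenvalue of
the vertical edge. For the coupling of a preferred orientation of~\cite{BEL}, where $U$
permutes the edges cyclically, it means that $z$ is an eigenvalue of a Robin problem on this
edge. In both cases the condition does not involve $y$ and holds only for a discrete set of
$z$, and the same is true for $\hat c$. So corollary~\ref{tests}(B) applies, for arbitrary
$l_r,l_u,V_r,V_u$.
\end{exm}

\begin{exm}
For the couplings which produce the new butterfly of~\cite{EP}, the Fermi curve at the energy
$k^2$ is $(x+x^{-1})(y+y^{-1})=4\cos2k$, as computed there. It is irreducible if
$\cos2k\ne0,\pm1$. By corollary~\ref{tests}(A), the spectrum is a Cantor set for every
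irrational flux.
\end{exm}

\begin{exm}
Let $V_r=V_u=0$ and $W\in\mathrm U(2)$. Require that $W$ maps the values of $f$ on the left
and lower edge of a vertex to those on the right and upper edge, and that it does the same for
$df/dt$. This coupling is self-adjoint and in general mixes the two directions. However, waves
$e^{ikt}$ scatter only into waves $e^{ikt}$. So $(1,ik)$ is a common eigenvector of the
matrices $P_j(k^2)$, and the spectrum has a band structure at every irrational flux.
\end{exm}

\section{Concluding remarks}

Theorem~\ref{main} describes the spectrum as a set and restricts the eigenvalues. It does not
separate the absolutely continuous spectrum from the singular continuous one, and it does not
tell which gaps are open. For the $\delta$-type couplings on the square lattice these
questions reduce to the Harper operator~\cite{BGP}, whose gaps are all open~\cite{AYZ,BF}. We
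do not settle them for a general coupling.

The proof uses that only one edge per cell crosses each vertical or horizontal line between
the vertices. This is what makes $P$ a $2\times2$ matrix of degree one and bounds the rank in
step~3 of proposition~\ref{rational}. For periodic graphs with larger cells, or with a spin,
this bound is lost and a further idea is needed.

\begin{thebibliography}{99}

\bibitem{Av} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. 215
(2015), 1--54.

\bibitem{AJ} A. Avila, S. Jitomirskaya, The Ten Martini Problem, Ann. of Math. 170 (2009),
303--342.

\bibitem{AJS} A. Avila, S. Jitomirskaya, C. Sadel, Complex one-frequency cocycles, J. Eur.
Math. Soc. 16 (2014), 1915--1935.

\bibitem{AK} A. Avila, R. Krikorian, Monotonic cocycles, Invent. Math. 202 (2015), 271--331.

\bibitem{AYZ} A. Avila, J. You, Q. Zhou, Dry Ten Martini Problem in the non-critical case,
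arXiv:2306.16254.

\bibitem{BEL} M. Baradaran, P. Exner, J. Lipovsk\'y, Magnetic square lattice with vertex
coupling of a preferred orientation, arXiv:2302.04601.

\bibitem{BHJ} S. Becker, R. Han, S. Jitomirskaya, Cantor spectrum of graphene in magnetic
fields, Invent. Math. 218 (2019), 979--1041.

\bibitem{BK} G. Berkolaiko, P. Kuchment, Introduction to Quantum Graphs, AMS, Providence,
2013.

\bibitem{BF} D. S. Borgnia, M. Faust, The Dry Ten Martini Problem at Criticality,
arXiv:2112.06869v3 (2026).

\bibitem{BFL} D. S. Borgnia, M. Faust, L. Li, Persistence of unitary almost Mathieu operator
gaps: ten dry martinis, five on the rim, arXiv:2610.42120.

\bibitem{BP} S. V. Breimesser, D. B. Pearson, Asymptotic value distribution for solutions of
the Schr\"odinger equation, Math. Phys. Anal. Geom. 3 (2000), 385--403.

\bibitem{BGP} J. Br\"uning, V. Geyler, K. Pankrashkin, Cantor and band spectra for periodic
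quantum graphs with magnetic fields, Comm. Math. Phys. 269 (2007), 87--105.

\bibitem{EP} P. Exner, J. Peka\v r, A new butterfly in the meadow: magnetic lattice graphs
with a circulant vertex coupling, arXiv:2611.10767.

\bibitem{EV} P. Exner, D. Va\v sata, Cantor spectra of magnetic chain graphs, J. Phys. A 50
(2017), 165201.

\bibitem{GJY1} L. Ge, S. Jitomirskaya, J. You, Kotani theory, Puig's argument, and stability
of the Ten Martini Problem, arXiv:2308.09321.

\bibitem{GJY2} L. Ge, S. Jitomirskaya, J. You, The Robust Ten Martini Problem,
arXiv:2609.15812.

\bibitem{GJY3} L. Ge, S. Jitomirskaya, J. You, The Supercritical Ten Martini Problem,
arXiv:2611.13068.

\bibitem{Han} R. Han, Dry Ten Martini problem for the non-self-dual extended Harper's model,
Trans. Amer. Math. Soc. 370 (2018), 197--217.

\bibitem{Hof} D. R. Hofstadter, Energy levels and wave functions of Bloch electrons in
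rational and irrational magnetic fields, Phys. Rev. B 14 (1976), 2239--2249.

\bibitem{Jar} V. Jarn\'\i k, \"Uber die Gitterpunkte auf konvexen Kurven, Math. Z. 24 (1926),
500--518.

\bibitem{JM} S. Jitomirskaya, C. A. Marx, Analytic quasi-periodic cocycles with singularities
and the Lyapunov exponent of extended Harper's model, Comm. Math. Phys. 316 (2012), 237--267.

\bibitem{KS} V. Kostrykin, R. Schrader, Quantum wires with magnetic fluxes, Comm. Math. Phys.
237 (2003), 161--179.

\bibitem{Kot} S. Kotani, Ljapunov indices determine absolutely continuous spectra of
stationary random one-dimensional Schr\"odinger operators, in: Stochastic Analysis
(Katata/Kyoto, 1982), North-Holland, Amsterdam, 1984, 225--247.

\bibitem{Marx} C. A. Marx, Dominated splittings and the spectrum of quasi-periodic Jacobi
operators, Nonlinearity 27 (2014), 3059--3072.

\bibitem{Puig} J. Puig, Cantor spectrum for the almost Mathieu operator, Comm. Math. Phys. 244
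(2004), 297--309.

\end{thebibliography}

\end{document}
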